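\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\newcommand{\cD}{{\cal D}}
\newcommand{\cL}{{\cal L}}
\newcommand{\cZ}{{\cal Z}}
\newcommand{\ep}{\epsilon}

\begin{document}
\title{\Large On the saddle point equation of ${\cal N}=2$\\
super--Yang--Mills theories at arbitrary coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the instanton partition function $Z$ of ${\cal N}=2$ gauge theories with $N$ colors and $N_f\le 2N$ flavors, for real Coulomb parameters and masses in complex conjugate pairs. We prove that the Nekrasov--Shatashvili limit of $\ep_2\log Z$ exists for every $0<q<1$ if $N_f=2N$, and for every $q>0$ if $N_f<2N$. The limit is real analytic in $q$. It equals the Yang--Yang functional at the unique bounded solution of a nonlinear integral equation, which is solved by an iteration that converges at all these couplings. For $N_f=2N$ and any $N$, the logarithmic singularity of the energy at $q=1$ is computed exactly. Its coefficient freezes below a critical value of the masses. Above that value the constant term is also obtained in closed form.
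\end{abstract}

\section{Introduction}

The low-energy dynamics of ${\cal N}=2$ gauge theories was determined by Seiberg and Witten \cite{SW} and later recovered from Nekrasov's instanton partition function $Z(q,\ep_1,\ep_2)$ \cite{Nek}. When $\ep_2\to0$ at fixed $\ep_1$, one expects $Z\sim\exp(W/\ep_2)$. The instanton energy $W$ enters the spectrum of a quantum integrable system \cite{NS}. For $N$ colors and $N_f=2N$ flavors it also gives a classical four-point block of the $W_N$ algebra \cite{AGT}.

The energy can be computed as a series in $q$ from discrete saddle point equations \cite{Pog}. Ferrari and Pi\c{a}tek \cite{FP} asked for a solution which does not rely on this expansion. They solved a linear Fredholm equation for the instanton density when $N_f=2N$ and the masses obey one linear constraint. That equation omits the interaction of instantons at distances of order $\ep_2$, which contributes at leading order. The resulting energy is a polynomial in $\log q$, and so cannot reproduce the instanton series.

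The complete equation is nonlinear and was proposed in \cite{NS}. It was derived from the Mayer expansion, order by order in $q$, in \cite{MY,Bou}, and the next order in $\ep_2$ was found in \cite{BF}. Kozlowski and Teschner \cite{KT} studied existence and uniqueness of its solutions for the Toda chain. Recently Baerman, Bonori, Ravazzini and Teschner \cite{BBRT} related the equation for $N=2$, $N_f=4$ to the Heun equation, with analytic control at small $q$. The exponentiation of Virasoro blocks is treated in \cite{BDK} on the sphere and, by probabilistic methods, in \cite{DGP} on the torus. Convergence of $Z$ at fixed $\ep_1,\ep_2$ is studied in \cite{FML,LeF}. To our knowledge it has not been shown, for general $N$, that the summed partition function has a limit at finite $q$, or that the integral equation remains valid up to strong coupling.

Here both statements are proved for real Coulomb parameters and masses in conjugate pairs. This class includes the pure gauge theories and the massless conformal ones. Neither $N_f=2N$ nor the constraint of \cite{FP} is needed. We then evaluate the energy of the conformal theories as $q\to1$, which no finite order of the instanton expansion can do. For $N=2$ the two regimes that we find are known from the Virasoro fusion kernel \cite{fusion}. Our derivation holds for every $N$.

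In Section 2 the partition function is expressed through a gas of instantons with positive weights, and the density of this gas is bounded uniformly in $\ep_2$. The difficult case is $N_f=2N$, where the integrals along the real line diverge. In Section 3 the saddle point equation and the energy are obtained from an exact identity for the gas. Section 4 treats the limit $q\to1$, and Section 5 contains the conclusions.

\section{Continuous density representation}

We use units in which $\ep_1=1$ and put $h=\ep_2\in(0,1]$, $\ep=1+h$. For $N_f=2n\le2N$ the partition function is
\begin{equation}\label{Z}
Z(q)=\sum_{k\ge0}\frac{q^k}{k!}\Big(\frac\ep h\Big)^k
\oint\prod_{I=1}^k\frac{dx_I}{2\pi}\,Q_h(x_I)\prod_{I\ne J}\cD(x_I-x_J),
\end{equation}
where
\begin{equation}\label{Q}
\cD(y)=\frac{y(y+i\ep)}{(y+i)(y+ih)},\qquad
Q_h(x)=\frac{\prod_{r=1}^n\big((x-b_r)^2+m_r^2\big)}
{\prod_{l=1}^N\big((x-a_l)^2+\ep^2/4\big)} .
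\end{equation}
The contours run along the real axis and are closed in the upper half plane, so that $Z$ is the usual sum over $N$-tuples of Young diagrams. The Coulomb parameters $a_l$ are real, with $\sum a_l=0$ for $SU(N)$. The masses are $b_r\pm im_r$, with $b_r$ real and $m_r\ge0$. The sign of $q$ is such that the conformal theory is strongly coupled at $q=1$.

We write $Q$ for $Q_h$ at $h=0$. For $n=N$ we put
\begin{equation}
s=\sum_rb_r-\sum_la_l,\qquad \beta=\sum_r(m_r-\ep/2).
\end{equation}
The variable of \cite{FP} is $\phi=-ix-\ep/2$, and the constraint imposed there is $s=0$. In Sections 2 and 3, $C$ denotes constants which may depend on $q,a_l,b_r,m_r$, but not on $h$ or on the parameters $\lambda,t$ introduced below.

\paragraph{The gas on a circle.}
Let $x$ lie on a circle of length $2\pi/\lambda$, identified with $|x|\le\pi/\lambda$. Put $z=e^{i\lambda x}$, $q_1=e^{-\lambda}$, $q_2=e^{-\lambda h}$, $p=q_1q_2$ and
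\[
[y]=\frac2\lambda\sin\frac{\lambda y}2,\qquad
\{y\}=\frac2\lambda\sinh\frac{\lambda y}2,\qquad
D(z)=\frac{(1-z)(1-pz)}{(1-q_1z)(1-q_2z)} .
\]
The periodic version of $\cD$ is
\begin{equation}\label{Dl}
\cD_\lambda(y)=D(e^{i\lambda y})=\frac{[y][y+i\ep]}{[y+i][y+ih]}
=1+\frac{\{1\}\{h\}}{[y+i][y+ih]} .
\end{equation}
The periodic weight $Q_\lambda$ is obtained from $Q_h$ by replacing every factor $y^2+m^2$ with $[y]^2+\{m\}^2$. For a function $w$ define
\begin{equation}\label{Xi}
\Xi[w]=\sum_{k\ge0}\frac{c^k}{k!}\int\prod_{I=1}^k\frac{dx_I}{2\pi}\,w(x_I)
\prod_{I<J}|\cD_\lambda(x_I-x_J)|^2,\qquad c=\frac{\{\ep\}}{\{1\}\{h\}} .
\end{equation}
If $w\ge0$ and the sum is finite, it defines a probability measure on finite configurations, which we call the gas with weight $w$. Its averages are denoted by $\langle\cdot\rangle_w$. The value $\lambda=0$ means the real line. For $n<N$ we simply have $Z=\Xi[qQ_h]$ at $\lambda=0$.

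We need two known formulas. Let $w$ be rational in $z$, regular at $z=0$ and on $|z|=1$, with simple poles $\xi_l$ in the unit disc. For generic parameters, the iterated residues of (\ref{Xi}) attached to these poles sum to
\begin{equation}\label{res}
\cZ[w]=\sum_{\Lambda_1,\Lambda_2,\ldots}\ \prod_l\Big({\sf r}_{\Lambda_l}
\prod_{\Box\in\Lambda_l}w_l(z_\Box)\Big)
\prod_{l\ne l'}\ \prod_{\Box\in\Lambda_l,\,\Box'\in\Lambda_{l'}}D(z_\Box/z_{\Box'}).
\end{equation}
Here the $\Lambda_l$ are Young diagrams, $z_\Box=\xi_lq_1^{i-1}q_2^{j-1}$ for the box $(i,j)$ of $\Lambda_l$, $w_l=(1-\xi_l/z)w$, and ${\sf r}_\Lambda$ depends only on $\Lambda,q_1,q_2$. If $w(0)=0$ there is no residue at the origin, and $\Xi[w]=\cZ[w]$ at each order $k$. This is the first formula \cite{Nek}; the residues are worked out in \cite{FML}. The second is Macdonald's Cauchy identity at two principal specializations \cite[Ch.~VI]{Mac}, which evaluates the sum over one diagram:
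\begin{equation}\label{cauchy}
\cZ\Big[\frac{q(1-Bz)(1-v/z)}{(1-pz/\xi)(1-\xi/z)}\Big]
=\exp\sum_{j\ge1}\frac{q^j}j\,
\frac{(1-B^j\xi^j)(1-v^j/\xi^j)}{(1-q_1^j)(1-q_2^j)} .
\end{equation}

If $w(0)\ne0$, apply the first formula to $w(z)z/(z-\xi_0)$ and let $\xi_0\to0$. The new diagram decouples from the others, because $D(0)=D(\infty)=1$. Its sum is given by (\ref{cauchy}) with $v=0$, $B=p/\xi$. Hence, order by order,
\begin{equation}\label{fact}
\Xi[w]=\cZ[w]\,\Xi[w(0)],\qquad
\Xi[q]=\exp\sum_{j\ge1}\frac{q^j}j\frac{1-p^j}{(1-q_1^j)(1-q_2^j)} .
\end{equation}
Factorizations of this kind are familiar from wall-crossing \cite{OS}. The second equation shows that the homogeneous gas $w=q$ exists for $0<q<1$. It also gives, locally uniformly in $|q|<1$,
\begin{equation}\label{shift}
\lim_{\lambda\to0}\Xi[qe^{\lambda y}]/\Xi[q]=(1-q)^{-\ep y/h}.
\end{equation}
For $N=n=1$, Eqs.~(\ref{cauchy}) and (\ref{fact}) yield
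\begin{equation}\label{abel}
\begin{gathered}
\Big\langle\prod_IQ_\lambda(x_I)\Big\rangle_q=\exp\sum_{j\ge1}\frac{q^j}jg(j\lambda),\\
g(\lambda)=\frac{\cosh\lambda m-e^{-\lambda\ep/2}\cos\lambda s-\sinh(\lambda\ep/2)}
{2\sinh(\lambda/2)\sinh(\lambda h/2)} .
\end{gathered}
\end{equation}
We have $g(0)=(m^2+s^2-\ep^2/4)/h$ and $|g(\lambda)|\le Ce^{C\lambda}/h$. Thus the average (\ref{abel}) is at most $e^{C/h}$ for small $\lambda$.

These abelian weights control all others. For $n=N$, Taylor's formula gives, uniformly for $C\le|x|\le\pi/\lambda$,
\begin{equation}\label{asym}
\log Q_\lambda(x)=-s\lambda\cot(\lambda x/2)+O(x^{-2}).
\end{equation}
Moreover $Q_\lambda$ is uniformly bounded. By raising the mass $m$ of an abelian weight, its logarithm can be increased by more than any prescribed multiple of $(1+x^2)^{-1}$. Therefore, for $m$ large enough,
\begin{equation}\label{dom}
Q_\lambda(x)^j\le\frac{[x-js]^2+\{m\}^2}{[x]^2+\{\ep/2\}^2},\qquad
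\Big\langle\prod_IQ_\lambda(x_I)^j\Big\rangle_q\le e^{C/h},\qquad j=1,2.
\end{equation}

\paragraph{A positivity property.}
To remove the circle at finite $q$ we use the following fact. \emph{If $H$ is holomorphic near $|z|\le1$ and $H(0)=1$, then $\Xi[q|H|^2]/\Xi[q]$ has nonnegative Taylor coefficients in $q$.}

The proof uses the shuffle algebra. This is the span of the functions
\[
e_d={\rm Sym}\Big[z_1^{d_1}\cdots z_k^{d_k}\prod_{I<J}D(z_I/z_J)\Big],
\qquad d\in\mathbb Z^k,
\]
with product $e_d*e_{d'}=e_{(d,d')}$, where Sym is the sum over permutations. Put $\Delta_k=\prod_{I\ne J}D(z_I/z_J)$ and $\alpha_j=(1-q_1^j)(1-q_2^j)(p^{-j}-1)/j>0$. For generic $q_1,q_2$ the following results are due to Burban, Schiffmann, Vasserot and Negu\c{t}; see \cite{BS,SV} and \cite[Sections 2, 4 and Proposition 5.7]{Neg}.\footnote{Conventions for orders and signs vary. The $q_i$ of \cite{Neg} are the inverses of ours. In terms of the coproduct $\Delta$ used there, the form in (b) obeys $(G,G'*G'')=(\Delta G,G''\otimes G')$. When $q_1^{-1},q_2^{-1}$ are the Frobenius eigenvalues of an elliptic curve, it is Green's positive scalar product, normalized by $(z^d,z^d)=1$.}
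\begin{itemize}
\item[(a)] The algebra contains $F\Delta_k$ for every symmetric polynomial $F$, since this function satisfies the wheel conditions.
\item[(b)] Let $(G,e_d)$ be the coefficient of $z^d$ in $G/\prod_{I<J}D(z_I/z_J)$, expanded for $|z_1|\gg\dots\gg|z_k|$. This defines a symmetric bilinear form.
\item[(c)] There are elements $S_{k,j}$ with real coefficients, in $k$ variables and of degree $j$, whose products in order of nonincreasing slope $j/k$ form an orthogonal basis. One has $(S_{k,j},S_{k,j})=\alpha_1^k/\alpha_{\gcd(k,j)}$. The square norm of a basis element is the product of those of its factors, times the factorials of their multiplicities.
\end{itemize}

By continuity we may take $q_1,q_2$ generic and $H$ a polynomial. Let $F_k=\prod_{I\le k}H(z_I)$. Then $(F_k\Delta_k,e_d)$ is the coefficient of $z^d$ in
\begin{equation}\label{coef}
F_k\prod_{I<J}D(z_J/z_I).
\end{equation}
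As $D$ is holomorphic in the closed disc, this coefficient is an integral over the unit torus. Let $\bar F_k$ have the conjugate coefficients of $F_k$. Expanding $\bar F_k\Delta_k$ in the $e_d$, we see that the coefficient of $q^k$ in $\Xi[q|H|^2]$ is
\begin{equation}\label{pars}
(c/\lambda)^k(F_k\Delta_k,\bar F_k\Delta_k)
=(c/\lambda)^k\sum_S\frac{|(F_k\Delta_k,S)|^2}{(S,S)} .
\end{equation}
The sum runs over the basis (c) and has finitely many nonzero terms.

Write $S=S_+*S_0*S_-$ according to the signs of the slopes. Every monomial of (\ref{coef}) has nonnegative total degree in $z_{j+1},\dots,z_k$, for each $j$. Hence only $S_-=1$ contributes. The part of degree zero in these variables is obtained by replacing $F_k$ with $F_j$ and dropping the factors with $I\le j<J$. If $S_+$ has $j$ variables, it follows that
\[
(F_k\Delta_k,S_+*S_0)=(F_j\Delta_j,S_+)\,(\Delta_{k-j},S_0).
\]
The norms factorize as well. Thus $\Xi[q|H|^2]$ is a sum over $S_+$ with nonnegative terms, times a sum over $S_0$ which is independent of $H$. For $H=1$ the first sum is $1$ by homogeneity, so the second is $\Xi[q]$. This proves the claim.

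\paragraph{Removing the circle.}
For $n=N$ we have $Q_\lambda=e^{\lambda\beta}|H|^2$ with
\[
H(z)=\prod_{l=1}^N\frac{1-e^{-\lambda(m_l+ib_l)}z}{1-e^{-\lambda(\ep/2+ia_l)}z}.
\]
The rational function which continues $|H|^2$ off the circle equals $e^{-\lambda(\beta-is)}$ at $z=0$. For generic parameters, each term of $\cZ[q|H|^2]$ tends to the corresponding term of $Z$ as $\lambda\to0$. By (\ref{fact}) and (\ref{shift}), coefficient by coefficient,
\begin{equation}\label{A}
A_\lambda(q):=\frac{\Xi[q|H|^2]}{\Xi[q]}\ \longrightarrow\
A(q):=(1-q)^{\ep(\beta-is)/h}Z(q).
\end{equation}
Each coefficient of $A_\lambda$ is holomorphic in $(h,a_l)$ in a complex neighborhood independent of $\lambda$. Cauchy's formula therefore extends its convergence across the finitely many hyperplanes on which single residues are singular.

By (\ref{shift}) and (\ref{dom}), $A_\lambda(q)$ stays bounded as $\lambda\to0$ for each $0<q<1$. Positivity gives $|A_\lambda(q)|\le A_\lambda(|q|)$. By Montel's theorem, the series $A$ and $Z$ converge in $|q|<1$, and (\ref{A}) holds locally uniformly there. Also $A(q)\ge1$ for $0<q<1$. Using (\ref{shift}) once more we arrive at
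\begin{equation}\label{rep}
\lim_{\lambda\to0}\Big\langle\prod_IQ_\lambda(x_I)\Big\rangle_q
=(1-q)^{-i\ep s/h}Z(q)=|Z(q)|>0,\qquad 0<q<1 .
\end{equation}

\paragraph{A bound on the density.}
We introduce the density of instantons and a local average of it,
\[
\nu=2\pi h\sum_I\delta_{x_I},\qquad T(x)=\int\frac{d\nu(y)}{1+[x-y]^2}.
\]
Two families of weights will be used, with $0\le t\le1$:
\begin{equation}\label{fam}
w=tqQ_h\quad(n<N,\ \lambda=0),\qquad
w=q\tilde Q_\lambda^{1-t}Q_\lambda^t\quad(n=N).
\end{equation}
Here $\tilde Q$ belongs to any conformal theory with the same $s$, possibly of another rank. For both families and small $\lambda$ there are constants $c_0>0$ and $R_0$ such that, for all $x$ and $R$,
\begin{equation}\label{tail}
{\rm Prob}_w\big(T(x)>R\big)\le e^{-c_0(R-R_0)/h}.
\end{equation}

For $n<N$ we have $e\,w\le C/(x^2+\ep^2/4)$. The right hand side is the weight of the pure abelian theory, whose partition function is $e^{C/h}$ by the limit $\lambda\to0$ of (\ref{cauchy}) with $B=v=0$. So $Z$ converges for all $q$. Since $\Xi[w]\ge1$, we get $\langle e^k\rangle_w\le e^{C/h}$, and (\ref{tail}) follows from $T\le2\pi hk$.

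For $n=N$, the abelian weight with $a=b=x$ and $m=2$ has a logarithm bounded below by a positive multiple of $(1+[x-y]^2)^{-1}$. Eq.~(\ref{abel}) then gives (\ref{tail}) for the homogeneous gas. The gas with weight $w$ has density $M/\langle M\rangle_q$ with respect to it, where $M=\prod_I(w(x_I)/q)$. By (\ref{dom}) and H\"older's inequality, $\langle M^2\rangle_q\le e^{C/h}$. The mean of $\log Q_\lambda$ over the circle is $\lambda\beta$, and $\lambda\langle k\rangle_q\le C/h$ by (\ref{fact}). Rotation invariance and Jensen's inequality give $\langle M\rangle_q\ge e^{-C/h}$. The Cauchy--Schwarz inequality now proves (\ref{tail}).

\section{Saddle point evaluation}

Let $P_\eta$ be the convolution with $\eta/\pi(x^2+\eta^2)$, and let $P=P_1$. The equation and the Yang--Yang density of \cite{NS} are, in our notation,
\begin{equation}\label{TBA}
u=\log\big(1+w\,e^{Pu}\big),\qquad
\cL[u]=-{\rm Li}_2(1-e^u)-\tfrac12u\,Pu .
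\end{equation}
The equation can be written as $Pu+\log w=\log(e^u-1)$. Formally, that of \cite{FP} results when the right hand side is dropped. In this Section we prove the following.

\medskip\noindent{\bf Theorem 1.} {\it Let $q>0$ if $n<N$, and $0<q<1$ if $n=N$. For $w=qQ$, Eq.~(\ref{TBA}) has exactly one bounded real solution $u$. Its iteration, started from $0$, converges to $u$ uniformly at a geometric rate. The limit $W=\lim_{h\to0^+}h\log|Z(q)|$ exists, is real analytic in $q$, and equals
\begin{align}
W&=\frac1{2\pi}\int_{\mathbb R}\cL[u]\,dx&&(n<N),\label{W1}\\
W&=-s^2\log(1-q)+\frac1{2\pi}\int_{\mathbb R}\big(\cL[u]-\cL[u_{\rm ab}]\big)dx
&&(n=N).\label{W2}
\end{align}
Here $u_{\rm ab}$ is the bounded solution for $w=q\big((x-s)^2+\frac14\big)/\big(x^2+\frac14\big)$. It is the constant $-\log(1-q)$ when $s=0$.}
\medskip

The phase of $Z$ is zero for $n<N$, and is given exactly by (\ref{rep}) for $n=N$.

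\paragraph{Comparison of solutions.}
Let $w\ge0$ be bounded and let $u$ be a bounded solution. On any half line $y\le y_0$, the derivative of $\log(1+we^y)$ lies in $[0,\theta]$ for some $\theta<1$. Suppose that $\tilde u$ is bounded above, with $P|\tilde u|$ finite, and that $\tilde u\le\log(1+we^{P\tilde u})$. Then $(\tilde u-u)_+\le\theta P(\tilde u-u)_+$, and taking the supremum gives $\tilde u\le u$. In the same way a bounded supersolution lies above $u$.

In particular $u$ is unique and increases with $w$. As in the argument of Yang and Yang \cite{YY}, the iterates are monotone. Those started from $0$ stay below $u$, and the error after $j$ steps is at most $\theta^j\|u\|_\infty$. If $u'$ is a bounded solution for another bounded weight $we^f$, then $|u'-u|\le\theta(|f|+P|u'-u|)$, and so
\begin{equation}\label{lip}
|u'-u|\le\sum_{j\ge0}\theta^{j+1}P^j|f| .
\end{equation}
The existence of $u$ will come from the gas itself.

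\paragraph{An exact identity.}
We use a version of Nekrasov's Dyson--Schwinger equations \cite{qq}, which were applied to discrete ensembles in \cite{BGG}. For a configuration $X$ let
\[
U(\zeta)=\prod_I\cD_\lambda(\zeta-x_I),\qquad Y(\zeta)=1/U(\zeta).
\]
Adding a point $y$ to $X$ multiplies its weight by $c\,w(y)|U(y)|^2/2\pi$. Hence, for any function $G$,
\begin{equation}\label{ins}
\Big\langle\sum_IG(x_I,X\setminus x_I)\Big\rangle_w
=c\int\frac{dy}{2\pi}\,w(y)\big\langle|U(y)|^2G(y,X)\big\rangle_w .
\end{equation}
The function $Y$ has simple poles at $x_I$ and $x_I-i\ep$, and tends to $1$ as ${\rm Im}\,\zeta\to\pm\infty$. Let $Y_I=\prod_{J\ne I}\cD_\lambda(x_I-x_J)^{-1}$. Since $\cD_\lambda(y-i\ep)=\overline{\cD_\lambda(y)}$ for real $y$, the residues are $iY_I/c$ and $-i\bar Y_I/c$. For $0<\eta<\frac12$, partial fractions give
\[
Y(x+i\eta)-Y(x-i\eta)=\frac{2\pi}c\sum_I
\big(Y_IK_\eta(x-x_I)-\bar Y_IK_\eta(x-x_I+i\ep)\big),
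\]
where
\[
K_\eta(y)=\frac{\sinh\lambda\eta}{\pi\lambda\,[y+i\eta][y-i\eta]} .
\]
At $\lambda=0$ this is the kernel of $P_\eta$. Multiplying by a bounded function $\Phi(X)$ and using (\ref{ins}), we obtain
\begin{multline}\label{loop}
\big\langle\Phi(X)\big(Y(x+i\eta)-Y(x-i\eta)\big)\big\rangle_w\\
=\int dy\,w(y)\Big\langle\Phi(X\cup y)\Big(K_\eta(x-y)\overline{U(y)}
-K_\eta(x-y+i\ep)U(y)\Big)\Big\rangle_w .
\end{multline}

\paragraph{The limiting density.}
Fix $t$ in (\ref{fam}) and take any sequence with $h\to0$, $\lambda\to0$. The weights are uniformly bounded and converge pointwise to a limit, again denoted by $w$.

By (\ref{tail}), every exponential moment of $T(x)$ is bounded uniformly in $x$ for small $h$. Thus $\nu$ is tight in the vague topology. Passing to a subsequence and using Skorokhod's representation, we may assume that $\nu$ converges almost surely to a random measure $\mu$. By (\ref{tail}), $P\mu\le R_0/\pi$ almost surely. The mean mass of a unit interval is uniformly bounded, so integrals of functions of order $y^{-2}$ also converge in probability. From the last form of (\ref{Dl}) we find, for ${\rm Im}\,\zeta\ne0,-1$,
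\begin{equation}\label{Ylim}
Y(\zeta)\longrightarrow Y_\mu(\zeta)=\exp\frac i{2\pi}\int d\mu(y)
\Big(\frac1{\zeta-y}-\frac1{\zeta-y+i}\Big).
\end{equation}
Both $Y$ and $U$ converge in the mean, because $|\log Y(\zeta)|\le C_\zeta T({\rm Re}\,\zeta)$ for small $h$.

Eq.~(\ref{loop}) also contains $U$ on the real axis. For real $y$ and $0\le\eta\le1$,
\[
|\cD_\lambda(y+i\eta)|^2\le\frac{[y]^2+\{\eta+\ep\}^2}{[y]^2+\{\eta+1\}^2}
\le1+\frac{Ch}{1+[y]^2},
\]
and therefore
\begin{equation}\label{Ub}
|U(y+i\eta)|\le e^{CT(y)},\qquad0\le\eta\le1 .
\end{equation}
Likewise $U_\mu=1/Y_\mu$ is bounded in the upper half plane, so it has boundary values almost everywhere. For smooth $\chi$ of compact support, Stokes' theorem writes $\int\chi U\,dy$ as an integral of $U\bar\partial\tilde\chi$ over the strip $0<\eta<1$, where $\tilde\chi$ is a smooth extension of $\chi$ vanishing near $\eta=1$. By (\ref{Ylim}), (\ref{Ub}) and dominated convergence, $\int\chi U\to\int\chi U_\mu$ in the mean. The bound (\ref{Ub}) extends this to any sequence of functions $\chi$ converging in $L^1$, such as the products $wK_\eta$ in (\ref{loop}).

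Choose for $\Phi$ a bounded Lipschitz function of finitely many integrals $\int\chi_jd\nu$, with $\chi_j$ continuous and compactly supported. Then $\Phi(X\cup y)-\Phi(X)=O(h)$, and we can pass to the limit in (\ref{loop}). These functions determine the law of $\mu$, so the limiting identity holds almost surely, without the average. It holds first for rational $x,\eta$, and then for all of them by continuity. Since $\int|K_\eta(y+i)|dy=O(\eta)$, it gives
\begin{equation}\label{jump}
Y_\mu(x+i\eta)-Y_\mu(x-i\eta)=P_\eta(w\overline{U_\mu})(x)+O(\eta),
\end{equation}
uniformly in $x$. On the other hand, (\ref{Ylim}) implies
\begin{gather*}
|Y_\mu(x+i\eta)|^2=e^{P_\eta\mu-P_{1+\eta}\mu},\qquad
|Y_\mu(x-i\eta)|^2=e^{-P_\eta\mu-P_{1-\eta}\mu}\le1,\\
Y_\mu(x-i\eta)/Y_\mu(x+i\eta)=e^{-P_\eta\mu+O(\eta)} .
\end{gather*}
The right hand side of (\ref{jump}) is bounded. Hence $P_\eta\mu$ is bounded uniformly in $\eta$, and $\mu=u\,dx$ with $u$ bounded. Multiply (\ref{jump}) by $U_\mu(x+i\eta)$ and let $\eta\to0$. For almost every $x$ we get
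\[
1-e^{-u}=w|U_\mu|^2=w\,e^{Pu-u},
\]
which is Eq.~(\ref{TBA}).

Thus a bounded solution $u_t$ exists for each $t$, with a bound independent of $t$. By uniqueness it is not random, and $\nu\to u_t\,dx$ in probability along the whole sequence. By (\ref{ins}) and (\ref{Ub}), the mean of $\nu$ has a density
\begin{equation}\label{rho}
\rho_t=hc\,w\,\langle|U|^2\rangle_w\le Cw .
\end{equation}
Consequently $\int\chi\rho_t\to\int\chi u_t$ for every $\chi\in L^1$.

\paragraph{The energy.}
Let $n=N$ and $f_\lambda=\log(Q_\lambda/\tilde Q_\lambda)$. Differentiation with respect to $t$ gives
\[
h\log\frac{\Xi[qQ_\lambda]}{\Xi[q\tilde Q_\lambda]}
=\frac1{2\pi}\int_0^1dt\int f_\lambda\,\rho_t\,dx .
\]
For each $h$ choose $\lambda\le h$ so small that the averages in (\ref{rep}), for $Q$ and for $\tilde Q$, are within a factor $2$ of their limits. The two theories have the same $s$, so (\ref{asym}) shows that $f_\lambda\to f=\log(Q/\tilde Q)$ in $L^1$. Vanishing $m_r$ only produce integrable logarithms. By (\ref{rho}) and dominated convergence,
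\begin{equation}\label{interp}
W[Q]-W[\tilde Q]=\frac1{2\pi}\int_0^1dt\int f\,u_t\,dx ,
\end{equation}
provided that $W[\tilde Q]$ exists. For an abelian theory it does, by (\ref{abel}) and (\ref{rep}):
\begin{equation}\label{Wab}
W=-\big(m^2+s^2-\tfrac14\big)\log(1-q)\qquad(N=n=1).
\end{equation}
Hence $W[Q]$ exists for all $N$. For $n<N$, the bound $\rho_t\le Ct/(1+x^2)$ gives in the same way
\begin{equation}\label{interp2}
W=\frac1{2\pi}\int_0^1\frac{dt}t\int u_t\,dx .
\end{equation}

To prove analyticity, replace $q$ by $qe^\tau$ and $u_t$ by $u_t+v$. Eq.~(\ref{TBA}) becomes
\[
v=\log\big(1+(1-e^{-u_t})(e^{\tau+Pv}-1)\big).
\]
As $0\le1-e^{-u_t}\le\theta<1$, this is a contraction of a small ball in $L^\infty$, for complex $\tau$ in a disc independent of $t$. The solution is holomorphic in $\tau$ and obeys $|v|\le C|\tau|u_t$. So the integrals (\ref{interp}) and (\ref{interp2}) are analytic in $q$.

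It remains to integrate over $t$. Let $u,u'$ be the solutions at $t$ and $t+\tau$, with weights $w$ and $we^\chi$, and put $v=u'-u$. The function $-{\rm Li}_2(-e^y)$ is convex, and its derivative at $y=\log w+Pu$ is $u$. Together with the symmetry of $P$ this gives
\[
\int u\chi-\frac12\int vPv\ \le\ \int\big(\cL[u']-\cL[u]\big)\ \le\
\int u'\chi+\frac12\int vPv .
\]
We have $\|v\|_1=O(\tau)$, by (\ref{lip}) for $n=N$ and by the preceding estimate for $n<N$. As $v$ is also bounded, $\int vPv$ and $\int v\chi$ are $o(\tau)$. The middle expression thus has derivative $\int fu_t$ at $\tau=0$ if $n=N$, and $t^{-1}\int u_t$ if $n<N$. Eq.~(\ref{interp2}) now gives (\ref{W1}). Eq.~(\ref{interp}), with $\tilde Q$ abelian and $m=\frac12$, gives (\ref{W2}). Theorem 1 is proved.

This also justifies the assumption of \cite{FP} that an instanton number $\bar k\propto1/h$ dominates. The series $A$ of (\ref{A}) has nonnegative terms, and $h\log A$ has a differentiable limit. By Chebyshev's exponential inequality, its terms concentrate at $h\bar k=q\,\partial_qW-\beta q/(1-q)$, with $\beta$ taken at $h=0$.

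\section{Strong coupling evaluation}

Let $n=N$, and put
\[
\ell=-\log(1-q),\qquad m_*=\sum_{r=1}^Nm_r-\frac{N-1}2,\qquad
\gamma(y)=\int_1^y\log\Gamma(y')\,dy'\quad({\rm Re}\,y\ge0).
\]

\medskip\noindent{\bf Theorem 2.} {\it For all $N$ and all masses in our class,
\begin{equation}\label{expo}
\lim_{q\to1^-}W/\ell=\max(m_*,0)^2+s^2-\tfrac14 .
\end{equation}
If $m_*>0$, then $W=(m_*^2+s^2-\frac14)\,\ell+{\cal C}+o(1)$, where}
\begin{align}\label{const}
{\cal C}={}&2\,{\rm Re}\sum_{l,r}\gamma\big(\tfrac12+m_r+i(a_l-b_r)\big)
-\sum_{l,l'}\gamma\big(1+i(a_l-a_{l'})\big)\nonumber\\
&-\sum_{r,r'}\gamma\big(m_r+m_{r'}+i(b_r-b_{r'})\big)
+\gamma(2m_*)-2\,{\rm Re}\,\gamma\big(\tfrac12+m_*+is\big).
\end{align}

We begin with an estimate which is uniform in $q$. Let $u$ solve (\ref{TBA}) with $w=qe^V$, where $V$ is $\log Q$ or a convex combination of two such functions. Then $V\in L^2$. The constant $\ell$ is the solution for $V=0$, so $v=u-\ell\in L^2$ by (\ref{lip}). The equation reads
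\begin{equation}\label{lin}
(1-P)v+\sigma=V,\qquad\sigma=\log\frac{1-e^{-u}}q .
\end{equation}
Since $\sigma$ is an increasing function of $v$,
\[
\int\sigma\,(1-P)v=\frac1{2\pi}\iint
\frac{(\sigma(x)-\sigma(y))(v(x)-v(y))}{1+(x-y)^2}\,dx\,dy\ge0 .
\]
Hence $\|\sigma\|_2\le\|V\|_2$. If $\chi\in L^1$ has zero integral and $\chi=(1-P)\psi$ with $\psi\in L^2$, it follows that
\begin{equation}\label{dual}
\int\chi u=\int\psi\,(V-\sigma),\qquad
\Big|\int\chi u\Big|\le2\|\psi\|_2\|V\|_2 .
\end{equation}

\paragraph{The case $m_*>0$.}
We compare $Q$ with the abelian weight $Q_*=((x-s)^2+m_*^2)/(x^2+\frac14)$, whose solution is denoted by $u_*$. For $\omega>0$ the Fourier transform of $\log Q$ is
\[
\int e^{i\omega x}\log Q\,dx=\frac{2\pi}\omega F(\omega),\qquad
F(\omega)=\sum_le^{-\omega/2+i\omega a_l}-\sum_re^{-\omega m_r+i\omega b_r}.
\]
Let $F_*$ be the same function for $Q_*$. The choice of $m_*$ makes $F-F_*=O(\omega^2)$. The symbol of $1-P$ is $1-e^{-|\omega|}$. So $f=\log(Q/Q_*)$ has zero integral and equals $(1-P)\psi$ with $\psi\in L^2$. The function $\psi=f+P\psi$ is bounded above, and it is bounded if all $m_r>0$.

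Next we show that the density diverges as $q\to1$. Differentiating (\ref{interp}) and (\ref{Wab}) with respect to the abelian mass, with the help of (\ref{lip}), gives the sum rule
\begin{equation}\label{sum}
(P_{m_*}u_*)(s)=2m_*\ell .
\end{equation}
Any two Poisson kernels have a bounded ratio, and $u_*\ge0$. Hence $Pu_*$, and with it $u_*$, tends to infinity at every point.

Let $u_t$ be the solution for $qQ_*^{1-t}Q^t$. For $\tilde u=u_*+y$ with $y=t(\psi+{\rm const})$, the right hand side of (\ref{TBA}) equals $\log(1+(e^{u_*}-1)e^y)$. This is at least $\tilde u$ if $y\le0$, and at most $\tilde u$ if $y\ge0$. By comparison,
\begin{equation}\label{sand}
u_*+t(\psi-\sup\psi)\le u_t\le u_*+2\|\psi\|_\infty ,
\end{equation}
where the upper bound is used only when $\psi$ is bounded.

Thus $u_t\to\infty$ and $\sigma\to0$ almost everywhere. Being bounded in $L^2$, $\sigma$ tends weakly to zero. In this sense Eq.~(\ref{lin}) becomes a linear Fredholm equation at $q=1$. Inserting (\ref{dual}) in (\ref{interp}), and using dominated convergence in $t$ and Plancherel's formula, we find
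\begin{equation}\label{Cint}
\lim_{q\to1^-}\big(W[Q]-W[Q_*]\big)=\frac1{4\pi}\int\psi\log(QQ_*)\,dx
=\int_0^\infty\frac{|F|^2-|F_*|^2}{\omega^2(1-e^{-\omega})}\,d\omega .
\end{equation}
The numerator is a finite sum $\sum_jc_je^{-\omega y_j}$ of order $\omega^3$, so that $\sum_jc_jy_j^d=0$ for $d=0,1,2$. Malmst\'en's formula for $\log\Gamma$, integrated once, expresses $-\gamma(y)$ as the integral of $e^{-\omega y}/\omega^2(1-e^{-\omega})$ with subtractions at most quadratic in $y$. These cancel in the sum, and (\ref{Cint}) equals $-\sum_jc_j\gamma(y_j)$. Points with ${\rm Re}\,y_j=0$ are included by continuity. This is (\ref{const}), and $W[Q_*]$ is given by (\ref{Wab}).

\paragraph{The case $m_*\le0$.}
Fix $\delta>0$ and increase every $m_r$ by $(\delta-m_*)/N$. The new weight $Q'\ge Q$ has all $m_r'>0$ and $m_*'=\delta$. The function $f=\log(Q'/Q)$ is nonnegative, with integral $2\pi(\delta-m_*)$. Eq.~(\ref{interp}), monotonicity in $w$ and the upper bound in (\ref{sand}) give
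\[
0\le W[Q']-W[Q]\le\frac1{2\pi}\int f\,u_*'\,dx+O_\delta(1),
\]
where $u_*'$ is the abelian solution with mass $\delta$. The Fourier transform of
\[
\chi(x)=f(x)-\frac{2\delta(\delta-m_*)}{(x-s)^2+\delta^2}
\]
is $O(|\omega|)$ at the origin, so (\ref{dual}) applies to $\chi$. Together with (\ref{sum}) it yields
\[
0\le W[Q']-W[Q]\le2\delta(\delta-m_*)\,\ell+O_\delta(1).
\]
We already know that $W[Q']/\ell\to\delta^2+s^2-\frac14$. Letting $q\to1$ and then $\delta\to0$ completes the proof of Theorem 2.

As a check, take $N=2$ with four massless flavors. According to \cite{AGT}, $Z$ is then $(1-q)^{\ep^2/2h}$ times a Virasoro block with external dimensions $\ep^2/4h$. The fusion kernel \cite{fusion} gives this block the behavior $(1-q)^{-\ep^2/4h}$, up to logarithms. The resulting value $W/\ell\to-\frac14$ agrees with (\ref{expo}) at $m_*=-\frac12$, $s=0$.

\section{Conclusions}

We have shown that the nonlinear equation (\ref{TBA}) governs the limit $\ep_2\to0$ of the summed instanton partition function, for any number of colors and throughout the stated range of positive couplings. The energy is given by (\ref{W1}) and (\ref{W2}), and has no phase transition in that range. The restrictions $N_f=2N$ and $s=0$ of \cite{FP} are not required for it to be finite.

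A linear equation, solvable by Fourier transform as in \cite{FP}, does appear at the strong coupling point when $m_*>0$. Its operator is $1-P$, where the identity term is the remnant of the short-range interaction. It leads to the closed formula (\ref{const}). For $m_*\le0$ the coefficient of $\log(1-q)$ no longer depends on the $m_r$, and only this coefficient has been determined.

The proofs use the positivity of the instanton gas. They do not cover complex $q$, odd $N_f$, or masses which are not in conjugate pairs. In particular they do not address the breakdown of the iteration observed numerically in \cite{BBRT} for general complex masses.

\end{document}
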